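\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\operatorname{e}}
\newcommand{\pr}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathring{\Gamma}}
\newcommand{\x}{\mathring{x}}
\newcommand{\dv}{\operatorname{div}_\rho}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Err}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title[Sharp {\L}ojasiewicz inequalities for shrinking cylinders]{Sharp {\L}ojasiewicz inequalities without error terms for cylindrical self-shrinkers}
\author{Claude}
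\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove {\L}ojasiewicz inequalities with optimal exponents and no error terms for all mean convex shrinking cylinders, in any codimension. The submanifold need only be $C^1$-close to the cylinder on one fixed ball, and no curvature or entropy bound is assumed. The proof rests on an exact first variation identity for the tilt of the axis. It extends to a class of cross-sections which need not be integrable, and gives for instance the uniqueness of tangent flows at cylinders over the Angenent torus.
\end{abstract}
\maketitle

\section{Introduction}

A submanifold $\Sigma^n\subset\R^N$ is a self-shrinker if $\phi:=\frac{x^\perp}{2}-\mathbf{H}$ vanishes, that is, if it is critical for the Gaussian area $F(\Sigma)=\int_\Sigma\rho$, where $\rho=(4\pi)^{-n/2}\e^{-|x|^2/4}$. {\L}ojasiewicz inequalities for $F$ are the main route to uniqueness of tangent flows of the mean curvature flow \cite{S14,CM15,CM19,CS19}. For cylinders they are due to Colding-Minicozzi \cite{CM15,CM19} in the round case, and to Zhu \cite{Z20,Z21} for a class that includes the Abresch-Langer curves \cite{AL}. These inequalities require bounds on the entropy and on many derivatives of the curvature, and they carry an error term that depends on the radius on which $\Sigma$ is graphical. That radius must then be improved by an iteration along the flow.

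We show that these hypotheses and error terms can be removed. Let $\G^k\subset\R^{N-m}$ be a closed connected shrinker, where $m=n-k\geq1$, and let $\mathcal{C}_n(\G)$ be the set of rotations of $\G\times\R^m$. We call $\Sigma$ an \emph{$(\epsilon,R)$-graph} over $\Gamma$ if it agrees in $B_R$, with multiplicity, with the graph of a normal field $U$ satisfying $\|U\|_{C^1(\Gamma\cap B_{R+1})}\leq\epsilon$. The \emph{tilt} of $\Sigma$ relative to an $m$-plane with orthonormal basis $e_i$ is $E=\sum_i|e_i^\perp|^2$. All norms are weighted by $\rho$, and we set
\[\Psi=\min\left\{\|\phi\|_{L^2},\ \|\langle x\rangle^3\phi\|_{L^1}+\|\phi\|_{L^2}^2\right\},\qquad \langle x\rangle=(1+|x|^2)^{\frac12}.\]

\begin{theorem}[{\L}ojasiewicz inequality of the first kind]
\label{thm:first}
Suppose $\G$ is a round shrinking sphere or an Abresch-Langer curve. There are $\epsilon_0,R_0,C>0$, depending only on $\G,n,N$, with the following property. If $\Sigma^n\subset\R^N$ is properly immersed, $\|\phi\|_{L^2}\leq1$, and $\Sigma$ is an $(\epsilon_0,R_0)$-graph over a cylinder in $\mathcal{C}_n(\G)$, then there is $\Gamma\in\mathcal{C}_n(\G)$ with
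\[\int_\Sigma\left(\min\{\dist(x,\Gamma),1\}^2+\langle x\rangle^2E\right)\rho\leq C\Psi\leq C\|\phi\|_{L^2},\]
where $E$ is the tilt relative to the axis of $\Gamma$.
\end{theorem}

\begin{theorem}[{\L}ojasiewicz inequality of the second kind]
\label{thm:second}
Under the hypotheses of Theorem \ref{thm:first},
\[|F(\Sigma)-F(\G)|\leq C\|\phi\|_{L^2}^{\frac32}.\]
\end{theorem}

Both exponents are optimal (Proposition \ref{prop:sharp}). For comparison, the gradient inequality of \cite{Z21} has exponent below $\frac32$ and error $(R-6)^n\e^{-(R-6)^2/4}$, and that of \cite{Z20} has exponent $\frac32$ and error $(R-5)^{3n/4}\e^{-3(R-5)^2/16}$. Both also assume $\|U\|_{L^2(B_R)}^2\leq\e^{-R^2/8}$. The inequalities of the first kind are compared in Remark \ref{rmk:local}.

The method is not restricted to mean convex shrinkers. Let $\mathring{L}$ be the Jacobi operator of $\G\subset\R^{N-m}$, and for integers $\ell\geq0$ set
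\[\V_\ell=\ker(\mathring{L}-\tfrac{\ell}{2}),\qquad Q_\ell(\psi)=\int_{\G}\left(|x|^2-2k+4(\ell-1)\right)|\psi|^2\rho.\]
The translation fields $v^\perp$ lie in $\V_1$. We consider the following condition.
\begin{itemize}
\item[(P)] $Q_\ell$ is positive definite on $\V_\ell$ for each $\ell\geq2$, and $Q_1$ is positive definite on the orthocomplement of the translation fields in $\V_1$.
\end{itemize}
This places no restriction on the space $\V_0$ of Jacobi fields of $\G$. The part concerning $\ell\geq 2$ is automatic if $k\leq2$ or if $\G$ lies in a sphere about the origin. Thus (P) holds for round spheres, Abresch-Langer curves, and all closed shrinking surfaces for which $\V_1$ consists of translations. In Appendix \ref{sec:torus} we prove it for the Angenent torus.

\begin{theorem}
\label{thm:general}
Suppose $\G$ satisfies (P). There are $\epsilon_0,R_0,C>0$ such that for any $\Sigma$ as in Theorem \ref{thm:first}:
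\begin{enumerate}
\item the tilt relative to some $m$-plane satisfies $\int_\Sigma\langle x\rangle^2E\rho\leq C\Psi$;
\item if $\G$ is embedded, then $|F(\Sigma)-F(\G)|\leq C\|\phi\|_{L^2}^{1+\theta}$.
\end{enumerate}
Here $\theta=\min\{\theta_0,\frac12\}$, where $\theta_0>0$ is the {\L}ojasiewicz-Simon exponent of $\G$ in (\ref{eq:simon}).
\end{theorem}

Since there is no error term, rigidity and uniqueness follow without any iteration.

\begin{corollary}
\label{cor:app}
Suppose $\G$ satisfies (P), and let $\Gamma\in\mathcal{C}_n(\G)$.
\begin{enumerate}
\item A properly immersed shrinker which is an $(\epsilon_0,R_0)$-graph over $\Gamma$ is the product of a closed shrinker and an $m$-plane. If $\G$ is a round sphere or an Abresch-Langer curve, it is a rotation of $\Gamma$.
\item Let $\G$ be embedded. If one tangent flow of a closed smooth mean curvature flow at a point is $\Gamma$ with multiplicity one, then so is every tangent flow at that point.
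\end{enumerate}
\end{corollary}

For Abresch-Langer cylinders, part (1) removes the curvature and entropy bounds from \cite[Theorem 1.2]{Z20}. Part (2) applies to cylinders over the Angenent torus. These are not covered by \cite{Z20}, since there $\dim\V_2\geq3$ by \cite[Theorem 6.1]{BK}. We do not settle the case of an arbitrary closed cross-section: (P) fails for the Clifford torus, for example.

Our starting point is the identity
\begin{equation}
\label{eq:identity}
\int_\Sigma(|x|^2-2n)E\rho=-\int_\Sigma\langle\phi,Y\rangle\rho,
\end{equation}
where $Y$ is an explicit cubic vector field. It contains the second order obstruction, and at the same time it prevents the tilt from concentrating at infinity.

Several other ingredients have precedents. The obstruction in the direction $(|y|^2-2m)\mathbf{H}$ underlies \cite{Z20}. For Ricci flow with Einstein cross-section, Fang-Li \cite{FL} found that the analogous direction obstructs all modes of positive Hermite degree, and Li \cite{Li} deduced uniqueness without integrability. Our finite-dimensional reduction is parallel to theirs. Comparing with perturbed cylinders by non-concentration estimates is the approach of Sz\'ekelyhidi \cite{Sz} and Ghosh \cite{Gh}; see \cite{BL} for another approach to round cylinders. Closest in technique is the work of Fang-Han \cite{FH} on flows near cylinders over minimal cones, which also uses the axial tilt, a radial test field and a compactness argument about a fitted model. The field we use at self-intersections is adapted from Simon \cite{Si93}.

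Section \ref{sec:prelim} contains preliminaries and Section \ref{sec:var} the pointwise variation formulae. We integrate these in Section \ref{sec:est}, and prove the main results in Section \ref{sec:main}.

\section{Preliminaries}
\label{sec:prelim}

Submanifolds are smooth, properly immersed and without boundary, and Abresch-Langer curves are traversed once. We write $A$ for the second fundamental form, $A^\xi=\langle A,\xi\rangle$ and $\mathbf{H}=-\tr A$. Let $\mu$ be $\rho$ times the area measure of $\Sigma$, and abbreviate $\|\phi\|=\|\phi\|_{L^2}$. We write $x=(\x,y)\in\R^{N-m}\times\R^m$ and fix $\Gamma=\G\times\R^m$, with $\Omega_R=\Gamma\cap\{|y|\leq R\}$. The tilt is taken relative to $\R^m$, and $\mathbf{E}=\int E\,d\mu$. Finally, $\zeta$ is a radial nonincreasing cutoff, equal to $1$ on $B_1$ and supported in $B_2$.

\subsection{First variation}

For a vector field $X$ on $\R^N$ and an $n$-plane $T$, set
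\[\dv X(x,T)=\operatorname{div}_TX-\tfrac12\langle X,x\rangle.\]
We also regard $E$ and $X^\perp$ as functions of $(x,T)$. Under an integral, $T$ is the tangent plane. For compactly supported $C^1$ fields,
\begin{equation}
\label{eq:fv}
\int\dv X\,d\mu=-\int\langle\phi,X^\perp\rangle\,d\mu.
\end{equation}
This is all that we use about $\Sigma$ outside the graphical region. The next lemma replaces the entropy bound.

\begin{lemma}
\label{lem:moment}
For each $p\geq0$ there are $r_p,C_p$ so that for all $t\in[0,1]$,
\[\int\min\{t\langle x\rangle^p,1\}\langle x\rangle^2d\mu\leq C_p\left(t\,\mu(B_{r_p})+\|\phi\|^2\right).\]
\end{lemma}
\begin{proof}
Let $\eta=\zeta(x/R)\frac{t\langle x\rangle^p}{1+t\langle x\rangle^p}$. As $\zeta$ is nonincreasing, $\dv(\eta x)\leq(n+p-\frac12|x|^2)\eta$. By (\ref{eq:fv}) and $|\phi||x|\leq|\phi|^2+\frac14|x|^2$, we get $\int(\frac14|x|^2-n-p)\eta\,d\mu\leq\|\phi\|^2$. Take $r_p^2=8(n+p)$ and let $R\to\infty$.
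\end{proof}

In particular $\int\langle x\rangle^2d\mu<\infty$ when $\|\phi\|<\infty$, so (\ref{eq:fv}) extends to fields with $|X|+|DX|\leq C\langle x\rangle$.

\subsection{Jacobi fields}

Let $\mathcal{L}=\Delta-\frac12\nabla_{x^T}$ and $L=\mathcal{L}+\frac12+\langle\cdot,A_{ij}\rangle A_{ij}$. On $\Gamma$ we have $L=\mathring{L}+\mathcal{L}_y$, and this operator is essentially self-adjoint. Let $\mathcal{H}_\ell=\ker(\mathcal{L}_y+\frac\ell2)$ be the Hermite polynomials of degree $\ell$ on $\R^m$. By separation of variables, the $L^2$ kernels are the finite sums
\[\K:=\ker L=\V_0\oplus\K',\quad \K'=\bigoplus_{\ell\geq1}\V_\ell\otimes\mathcal{H}_\ell,\qquad \ker(L-\tfrac12)=\bigoplus_{\ell\geq1}\V_\ell\otimes\mathcal{H}_{\ell-1}.\]

\begin{proposition}[\cite{Z20}; see {\cite[Proposition 2.1]{Z21}}]
\label{prop:jacobi}
If $\G$ is a round sphere or an Abresch-Langer curve, then $\V_0$ consists of rotation fields, $\V_1$ consists of translation fields, $\V_2=\R\,\x^\perp$, and $\V_\ell=0$ for $\ell\geq3$.
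\end{proposition}

\subsection{Graphs}

For a $C^1$-small normal field $W$ on $\Gamma$, the Gaussian area element of its graph is $f(p,W,\nabla W)$ times that of $\Gamma$. The smooth function $f(p,W,P)$ does not depend on $y$, is invariant under the action of $\mathrm{O}(m)$ on the components $P_i=\pr_{y_i}W$, and has the expansion
\[f=1+\tfrac12\left(|P|^2-|A^W|^2-\tfrac12|W|^2\right)+O(|W|^3+|P|^3).\]
Its Euler-Lagrange operator $\M$ is defined by
\begin{equation}
\label{eq:EL}
\int_\Gamma(f_P\cdot\nabla\xi+f_W\cdot\xi)\rho=-\int_\Gamma\langle\M(W),\xi\rangle\rho
\end{equation}
for compactly supported normal fields $\xi$. Thus $\M(W)$ is $f$ times the projection to $N\Gamma$ of the shrinker quantity of the graph, and $D\M(0)=L$.

The difference $h=U-W$ of two such fields weakly solves a linear system in divergence form with right hand side $\M(U)-\M(W)$. Its coefficients tend uniformly to those of $L$ as $U,W\to0$ in $C^1$. Hence we have the Caccioppoli inequality
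\begin{equation}
\label{eq:cacc}
\|h\|_{W^{1,2}(\Omega_R)}\leq C_R\left(\|h\|_{L^2(\Omega_{R+1})}+\|\M(U)-\M(W)\|_{L^2(\Omega_{R+1})}\right).
\end{equation}

On $\G$ we use the Lyapunov-Schmidt reduction of Simon \cite{Si83} (see also \cite{S14}). For small $a\in\V_0$ there is a smooth normal field $W_a=a+O(|a|^2)$ on $\G$, analytic in $a$, with $\M(W_a)\in\V_0$. The graphs $\G_a$ of these fields include all shrinkers $C^{2,\alpha}$-close to $\G$, and for some $\theta_0\in(0,1]$,
\begin{equation}
\label{eq:simon}
|F(\G_a)-F(\G)|\leq C\|\M(W_a)\|_{L^2}^{1+\theta_0}.
\end{equation}
If $\V_0$ consists of rotation fields, then by counting dimensions every $\G_a$ is a rotation of $\G$, and we may take $\theta_0=1$.

\subsection{Reduction to sequences}
\label{sec:seq}

Arguing by contradiction, it suffices to prove Theorems \ref{thm:first}--\ref{thm:general} with a uniform constant along a subsequence of any given sequence of $(\epsilon_\nu,R_\nu)$-graphs over $\Gamma$ with $\|\phi\|\leq1$, $\epsilon_\nu\to0$ and $R_\nu\to\infty$. In Sections \ref{sec:est} and \ref{sec:proofs} we fix such a sequence, suppress the index, and write $U$ for the graph function. Estimates are asserted for large $\nu$, with $C$ independent of $\nu$, and $o(1)$ refers to $\nu\to\infty$. Note that $\mu(B_{r_p})$ is then bounded for each $p$. After adjusting $\epsilon_\nu$ and $R_\nu$, we are free to apply rotations that tend to the identity.

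\section{Variation analysis}
\label{sec:var}

\subsection{The tilt identity}

\begin{lemma}
\label{lem:Y}
For $q\in\mathcal{H}_2$ let $Y_q=q\,\x+(k-\frac12|\x|^2)\nabla q$. Then
\[\dv Y_q=qE+\left(\tfrac12|\x|^2-k\right)q_{ij}\langle e_i^\perp,e_j^\perp\rangle.\]
In particular, $Y:=Y_{|y|^2-2m}$ satisfies $\dv Y=(|x|^2-2n)E$.
\end{lemma}
\begin{proof}
Since $\operatorname{div}_T\x=k+E$ and $\mathcal{L}_yq=-q$, we have
\begin{align*}
\dv(q\x)&=q\left(k+E-\tfrac12|\x|^2\right)+\langle(\nabla q)^T,\x\rangle,\\
\dv\left((k-\tfrac12|\x|^2)\nabla q\right)&=(k-\tfrac12|\x|^2)\left(-q-q_{ij}\langle e_i^\perp,e_j^\perp\rangle\right)-\langle\x^T,\nabla q\rangle.
\end{align*}
Adding these gives the formula.
\end{proof}

The next lemma explains condition (P).

\begin{lemma}
\label{lem:Q}
Let $V=\sum_{\ell,\alpha}\psi_{\ell\alpha}h_{\ell\alpha}\in\ker(L-\frac12)$, where $\psi_{\ell\alpha}\in\V_\ell$ and $\{h_{\ell\alpha}\}_\alpha$ is an orthonormal basis of $\mathcal{H}_{\ell-1}$. Then
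\[\int_\Gamma(|x|^2-2n)|V|^2\rho=\sum_{\ell,\alpha}Q_\ell(\psi_{\ell\alpha}).\]
\end{lemma}
\begin{proof}
Split $|x|^2-2n=(|\x|^2-2k)+(|y|^2-2m)$. Terms with different $\ell$ do not interact: for the first summand the polynomials are orthogonal, and for the second the eigenfields are. For $h,h'\in\mathcal{H}_{\ell-1}$, integration by parts gives
\[\int(|y|^2-2m)hh'\rho=2\int\langle y,\nabla(hh')\rangle\rho=4(\ell-1)\int hh'\rho,\]
because $\langle y,\nabla h\rangle-(\ell-1)h$ has lower degree.
\end{proof}

\subsection{Fields near an embedded submanifold}

Let $M^n$ have bounded $|A|+|\nabla A|$ and a tubular neighbourhood of uniform radius. In a smaller tube write $x=p+\xi$, with $p\in M$ and $\xi\in N_pM$. Let $\tau=|P_T-P_p|$, where $P_T$ and $P_p$ are the projections to $T$ and $T_pM$.

\begin{lemma}
\label{lem:tube}
Let $Z$ be tangent to $M$ and set $\tilde Z(p+\xi)=(I-A^\xi)Z(p)$. Then
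\begin{align}
\label{eq:xi}
\dv\xi&=\tfrac12\tau^2-\langle\phi_M,\xi\rangle+O(|\xi|\tau+|\xi|^2),\\
\label{eq:Ztilde}
\dv\tilde Z&=\dv Z(p,T_pM)-\langle\nabla_Z^\perp\phi_M,\xi\rangle+O\left((|Z|+|\nabla Z|)(\tau^2+|\xi|^2)\right).
\end{align}
\end{lemma}
\begin{proof}
We have $D\xi=I-(I-A^\xi)^{-1}P_p$ and $\tr(P_TP_p)=n-\frac12\tau^2$. So $\operatorname{div}_T\xi=\frac12\tau^2-\tr A^\xi+O(|\xi|\tau+|\xi|^2)$. Since $\langle\xi,x\rangle=\langle\xi,p\rangle+|\xi|^2$, this gives (\ref{eq:xi}).

For (\ref{eq:Ztilde}), fix $p$ and expand about $\xi=0$, $T=T_pM$. For $u$ tangent and $v$ normal we have $\langle D_u\tilde Z,v\rangle+\langle D_v\tilde Z,u\rangle=0$ at $\xi=0$, so there is no term linear in $P_T-P_p$. By the Codazzi equation, the term of $\operatorname{div}_{T_pM}\tilde Z$ linear in $\xi$ is
\[\tr(\nabla Z\,A^\xi)-\langle\nabla_Z^\perp\tr A,\xi\rangle-\tr(A^\xi\nabla Z)=\langle\nabla^\perp_Z\mathbf{H},\xi\rangle.\]
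Finally, $\nabla_Z^\perp p^\perp=-A(Z,p^T)$ gives the exact formula $\langle\tilde Z,x\rangle=\langle Z,p\rangle+\langle\nabla_Z^\perp p^\perp,\xi\rangle$.
\end{proof}

\subsection{Abresch-Langer curves}

These curves have no tubular neighbourhood, and outside a ball $\Sigma$ need not separate into sheets. The following lemma substitutes for (\ref{eq:xi}). Using Whitney's regularised distance, fix a $C^1$ function $D(\x)$ comparable to $\min\{\dist(\x,\G),1\}^2$, with $|\nabla D|\leq C\sqrt D$.

\begin{lemma}
\label{lem:cross}
Let $\G$ be an Abresch-Langer curve. There are a vector field $\mathring X$ and a function $g$ on $\R^{N-m}$, smooth and compactly supported, such that $\mathring X$ and $\nabla g$ are tangent to every branch of $\G$, $\int_{\G}g\rho=0$, and for some $c>0$ and all $(x,T)$,
\[\dv\mathring X\geq g+c\,\mathfrak{e}-CD,\qquad\text{where }\ \mathfrak{e}:=E+|\mathring X^\perp|^2+|(\nabla g)^\perp|^2.\]
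\end{lemma}
\begin{proof}
The curve is a primitive closed geodesic of the metric $\hat g=\e^{-|\x|^2/2}|d\x|^2$, so it has finitely many self-intersection points $p_j$. Let $r=r_j$ be the $\hat g$-distance to $p_j$. For small $\delta$ the balls $\{r_j<\delta\}$ are disjoint and meet $\G$ in radial segments. On such a ball let $V$ be the $\hat g$-gradient of $r^2/2$, and let $\omega=V/|V|$.

As an endomorphism, the $\hat g$-Hessian of $r^2/2$ is $S=\operatorname{sym}DV-\frac12\langle V,x\rangle I$. It satisfies $S\omega=\omega$ and $S=I+O(r^2)$. The compression $\mathring P$ of $P_T$ to $\R^{N-m}$ is nonnegative with trace $1+E$, and its trace on the orthocomplement of $\omega$ is $E+|\omega^\perp|^2$. Hence
\[\dv V=\tr(S\mathring P)+\tfrac12\langle V,x\rangle E=1+E+O(r)E+O(r^2)|\omega^\perp|^2.\]
Let $\psi(s)=\e^{-1/(\delta^2-s)}$ for $s<\delta^2$ and $\psi(s)=0$ otherwise, so that $-\psi'\geq\delta^{-4}\psi$ for $s\geq 0$. Put $X_j=\psi(r^2)V$ and $g_j=\psi(r^2)+2r^2\psi'(r^2)$. For small $\delta$,
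\[\dv X_j=\psi\dv V+2r^2\psi'(1-|\omega^\perp|^2)\geq g_j+\tfrac12\psi E+r^2|\psi'||\omega^\perp|^2.\]
Since $\psi^2+(\psi')^2+(\psi'')^2\leq C|\psi'|$, the last term controls $|X_j^\perp|^2+|(\nabla g_j)^\perp|^2$.

Next let $\vartheta(\x)$ be a cutoff supported in a thin tube about the embedded part of $\G$, and equal to $1$ near $\G\setminus\bigcup_j\{r_j<\delta/2\}$. By (\ref{eq:xi}) and $|\xi^T|\leq|\xi|\tau$, the field $X_0=\vartheta^2\xi$ satisfies
\[\dv X_0\geq\tfrac14\vartheta^2\tau^2-CD\geq c\vartheta^2E-CD,\qquad |X_0|^2\leq CD.\]
Where $\vartheta\neq1$ and all $r_j\geq\delta/2$, the function $D$ is bounded below, so $E\leq CD$. Thus $\mathring X=X_0+\sum_jX_j$ and $g=\sum_jg_j$ satisfy the inequality, and they have the stated tangency. On $\Gamma$ we have $\dv\mathring X=g$, so $\int_{\G}g\rho=0$ by (\ref{eq:fv}).
\end{proof}

We will need this estimate relative to a perturbed cylinder. Lemma \ref{lem:Y} says that $Y_q$ preserves the Gaussian area element to first order on all planes with $E=0$. We now correct it to second order, which will let us undo the perturbation by a change of coordinates.

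Call a $C^1$ field $X$ \emph{admissible} if its $\R^{N-m}$ component is independent of $y$ and $|X|+|DX|\leq C\langle x\rangle$. Let $\hat X$ be the induced field on pairs $(x,T)$, that is, the $t$-derivative of $(x+tX,(I+tDX)T)$ at $t=0$.

\begin{lemma}
\label{lem:Phi}
Let $k=1$. There are $\alpha,p>0$ so that for $q\in\mathcal{H}_2$ with $\beta=\|q\|_{L^2}$ small, there is a diffeomorphism
\[\Phi_q(x)=x+\zeta(\beta^\alpha x)(Y_q+Y_q')(x),\]
where $Y'_q$ is a polynomial field depending quadratically on $q$, with the following properties. We have $\langle x\rangle^2|D^i(\Phi_q-\id)|\leq\beta^{1/2}$ for $i\leq3$. Moreover, if $J_T$ denotes the Jacobian along $T$ and $\Lambda(x,T)=J_T\Phi_q(x)\,\rho(\Phi_q(x))/\rho(x)$, then for each admissible $X$,
\begin{equation}
\label{eq:Lambda}
\langle x\rangle^2|\Lambda-1|+|\hat X\Lambda|\leq C\left(\beta^{\frac12}E+\min\{\beta^3\langle x\rangle^p,1\}\langle x\rangle^2\right).
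\end{equation}
\end{lemma}
\begin{proof}
We first ignore the cutoff, and let $O(\beta^i)$ include a fixed power of $\langle x\rangle$. Put $s=|\x|^2$ and $\sigma=1-\frac s2$. Consider $\Phi=(\lambda\x,y+v)$, where
\[\lambda=1+q+\lambda_2,\qquad\lambda_2=\beta^2-\tfrac s4|\nabla q|^2,\qquad v=\sigma\nabla q+v_2(s,y),\]
and $v_2$ is quadratic in $q$ and is still to be chosen. Suppose $E(T)=0$, so that $T=\R u\oplus\R^m$ with $u\in\R^{N-m}$ a unit vector. Then
\begin{align*}
|D\Phi\,u|^2&=\lambda^2-\langle\x,u\rangle^2|\nabla q|^2+\langle\x,u\rangle^2|\nabla q|^2+O(\beta^3)=\lambda^2+O(\beta^3),\\
\langle D\Phi\,u,D\Phi\,e_i\rangle&=q_i\langle\x,u\rangle-\langle\x,u\rangle q_i+O(\beta^2)=O(\beta^2),\\
\langle D\Phi\,e_i,D\Phi\,e_j\rangle&=\langle e_i+\pr_iv,e_j+\pr_jv\rangle+sq_iq_j+O(\beta^3).
\end{align*}
It follows that
\begin{align*}
\log\Lambda={}&\log\lambda+\operatorname{div}_yv-\tfrac12\sigma^2|\nabla^2q|^2+\tfrac s2|\nabla q|^2\\
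&-\tfrac s4(\lambda^2-1)-\tfrac12\langle y,v\rangle-\tfrac14|v|^2+O(\beta^3).
\end{align*}
The first order term is $\sigma(q+\mathcal{L}_yq)=0$. The second order term is $\operatorname{div}_yv_2-\frac12\langle y,v_2\rangle+w$, where
\[w=\sigma\lambda_2-(\tfrac12+\tfrac s4)q^2-\tfrac12\sigma^2|\nabla^2q|^2+(\tfrac s2-\tfrac14\sigma^2)|\nabla q|^2.\]
The Gaussian means of $q^2$, $|\nabla q|^2$ and $2|\nabla^2q|^2$ all equal $\beta^2$. So the mean of $w$ in $y$ is
\[\beta^2\left(\sigma(1-\tfrac s4)-\tfrac12\sigma-\tfrac12\sigma^2\right)=0.\]
We may therefore take $v_2=-\nabla_y\mathcal{L}_y^{-1}w$, which is a polynomial. This defines $Y_q'=(\lambda_2\x,v_2)$.

Choose $\alpha$ so small that, on $B_{2\beta^{-\alpha}}$, the finitely many powers of $\langle x\rangle$ hidden in the $O$ notation are at most $\beta^{-1/4}$. On $B_{\beta^{-\alpha}}$ we then have, in $C^1$ and for all $T$,
\[\Lambda=1+\dv Y_q+\Lambda_2+O(\beta^3),\]
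where $\Lambda_2$ is smooth, quadratic in $q$, polynomial in $x$, and zero on $\{E=0\}$. If $X$ is admissible, then $DX$ preserves $\R^m$, so $\hat X$ is tangent to $\{E=0\}$. By Lemma \ref{lem:Y}, both $\dv Y_q$ and its $\hat X$-derivative are $O(\beta)E$. Likewise $\Lambda_2$ and $\hat X\Lambda_2$ are $O(\beta^2)\sqrt E\leq\beta E+O(\beta^3)$. This gives (\ref{eq:Lambda}) on $B_{\beta^{-\alpha}}$. Elsewhere $\Lambda$ is bounded in $C^1$, and $\beta^3\langle x\rangle^p\geq1$ once $p\geq3/\alpha$.
\end{proof}

\section{Estimates beyond the graphical region}
\label{sec:est}

We work along a sequence as in Section \ref{sec:seq}.

\subsection{Estimate of the tilt by $\phi$}

\begin{proposition}
\label{prop:tilt}
Suppose $\G$ satisfies (P). After a rotation tending to the identity, $\int\langle x\rangle^2E\,d\mu\leq C\Psi$.
\end{proposition}
\begin{proof}
Let $\|\phi\|^2\leq t\leq1$ with $t>0$, and set $R=t^{-1/6}$. Lemma \ref{lem:moment} with $p=6$ gives
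\[\int_{|x|\geq R}\langle x\rangle^2d\mu\leq Ct,\qquad\int_{B_{2R}}\langle x\rangle^6d\mu\leq C.\]
Apply (\ref{eq:fv}) to $\zeta(x/R)Y$. Since $|Y|\leq C\langle x\rangle^3$, the cutoff errors are at most $Ct$, and the $\phi$ term is at most $C\min\{\|\phi\|,\|\langle x\rangle^3\phi\|_{L^1}\}$. Letting $t\to\|\phi\|^2$, we obtain the following form of (\ref{eq:identity}):
\begin{equation}
\label{eq:key}
\int(|x|^2-2n)E\,d\mu\leq C\Psi.
\end{equation}
It remains to show that $\mathbf{E}\leq C\Psi$.

By Lemma \ref{lem:moment}, the symmetric matrix $\int(I-P_T)\,d\mu$ converges to the corresponding matrix of $\Gamma$. The kernel of the latter is exactly $\R^m$, because $\G$ is closed. After a small rotation we may thus assume that $\R^m$ is an invariant subspace, that is,
\begin{equation}
\label{eq:orth}
\int\langle e_i^\perp,v\rangle\,d\mu=0\qquad\text{for all }v\in\R^{N-m}.
\end{equation}

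Suppose that $\mathbf{E}>0$ and $\Psi=o(\mathbf{E})$ along a subsequence. Then $\|\phi\|^2=o(\mathbf{E})$, and (\ref{eq:key}) gives
\begin{equation}
\label{eq:tight}
\int|x|^2E\,d\mu\leq C\mathbf{E}.
\end{equation}
On the graph, $e_i^\perp=-\pr_iU+o(|\pr_yU|)$. Test (\ref{eq:EL}) for $U$ with $\pr_i\xi-\frac12y_i\xi$ and integrate by parts in $y_i$:
\[\int_\Gamma\left(\pr_i(f_P)\cdot\nabla\xi+\pr_i(f_W)\cdot\xi+\tfrac12f_{P_i}\cdot\xi\right)\rho=\int_\Gamma\langle\M(U),\pr_i\xi-\tfrac12y_i\xi\rangle\rho.\]
By the symmetry of $f$, we have $f_{P_i}=\pr_iU+o(|\pr_yU|)$. So this is a linear system for $(\pr_iU)_i$ whose coefficients tend uniformly to those of $-(L-\frac12)$. Its right hand side is at most $C_R\|\phi\|\|\xi\|_{W^{1,2}}$ for $\xi$ supported in $\Omega_R$. By the Caccioppoli inequality and Rellich's theorem, a subsequence of $\pr_iU/\sqrt{\mathbf{E}}$ converges in $L^2_{\mathrm{loc}}$ to a solution of $LV_i=\frac12V_i$.

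By (\ref{eq:tight}) no tilt is lost at infinity. Hence $\sum_i\|V_i\|_{L^2}^2=1$, and (\ref{eq:orth}) shows that each $V_i$ is orthogonal to the translation fields. Since the integrand of (\ref{eq:key}) is nonnegative outside $B_{\sqrt{2n}}$, we also get
\[\sum_i\int_\Gamma(|x|^2-2n)|V_i|^2\rho\leq0.\]
This contradicts (P) and Lemma \ref{lem:Q}.
\end{proof}

\subsection{Model submanifolds}

For the rest of this section $\G$ is either embedded or an Abresch-Langer curve. To each small $(a,b)\in\V_0\oplus\K'$ we associate a submanifold $M$, an element $\kappa\in\K$, and a closed cross-section $\G_a$. On $\K$ we write $|\cdot|$ for the $L^2$ norm.

\subsubsection{Embedded cross-sections}

By the symmetry of $f$, for $h\in\mathcal{H}_\ell$ and a normal field $\psi$ on $\G$ we have $D\M(W_a)(h\psi)=h\,T_{a,\ell}\psi$. Here $T_{a,\ell}$ is an elliptic operator on $\G$ depending smoothly on $a$, and $T_{0,\ell}=\mathring L-\frac\ell2$. So for $\psi\in\V_\ell$ there is a unique $\psi_a\in\psi+\V_\ell^\perp$ with $T_{a,\ell}\psi_a\in\V_\ell$. Extending $h\psi\mapsto h\psi_a$ linearly, we assign to $b\in\K'$ a field $J$ with $D\M(W_a)J\in\K'$. Set
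\[W=W_a+\zeta(|b|^\alpha y)J,\qquad\kappa=\M(W_a)+D\M(W_a)J,\]
where $\alpha>0$ is so small that $W\to0$ in $C^4(\Gamma)$ as $(a,b)\to0$. Let $M$ be the graph of $W$.

Taylor expansion about $W_a$ gives, for some $p$,
\begin{equation}
\label{eq:MW}
|\M(W)-\kappa|+|\nabla(\M(W)-\kappa)|\leq C|b|^2\langle y\rangle^p.
\end{equation}
(Where $\zeta\neq1$, use $1\leq|b|\langle y\rangle^{1/\alpha}$.) As $J$ has mean zero in $y$, expanding $F$ in the same way gives
\begin{equation}
\label{eq:FM}
|F(M)-F(\G_a)|\leq C(|\kappa||b|+|b|^3).
\end{equation}

\subsubsection{Abresch-Langer curves}

By Proposition \ref{prop:jacobi}, $b=b_1+q\x^\perp$, where $q\in\mathcal{H}_2$ and $a,b_1$ are rotation fields. Choose generators depending linearly on $a$ and $b_1$, and let $O_a\in\mathrm{SO}(N-m)$ and $O_{b_1}\in\mathrm{SO}(N)$ be their exponentials. In this case we set
\[M=O_{b_1}O_a\Phi_q(\Gamma),\qquad\kappa=0,\qquad\G_a=O_a\G.\]
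Then (\ref{eq:FM}) holds by (\ref{eq:Lambda}). On each fixed $\Omega_R$, for small $(a,b)$, $M$ is the graph of a field $W$. Since $Y_q^\perp=q\x^\perp$ is a Jacobi field, $\M(W)=O(|b|^2)$ there.

\subsubsection{Choice of parameters}

In both cases $W|_{\Omega_1}$ is a smooth function of $(a,b)$, whose derivative at $0$ is restriction from $\K$ to $\Omega_1$. This restriction is injective. By the inverse function theorem there is $(a,b)=o(1)$ such that $h:=U-W$ satisfies
\begin{equation}
\label{eq:fit}
\int_{\Omega_1}\langle h,V\rangle\rho=0\qquad\text{for all }V\in\K.
\end{equation}
We fix this choice. Let $\gamma=4$ in the embedded case and $\gamma=3$ for Abresch-Langer curves, and set
\[\Err=\|\phi\|^2+|\kappa|^2+|b|^\gamma.\]

\subsection{Non-concentration}

\begin{proposition}
\label{prop:nc}
There are $R_1,C$ such that for each fixed $R$ and all large $\nu$,
\[\|h\|^2_{L^2(\Omega_R)}+\int\min\{\dist(x,M),1\}^2d\mu+|F(\Sigma)-F(M)|\leq C\left(\|h\|^2_{W^{1,2}(\Omega_{R_1})}+\Err\right).\]
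\end{proposition}

To compare Gaussian areas we use the following field. Given a function $f$ on $\Gamma$ which is $C^1$-close to $1$, let $r=|y|$ and
\begin{equation}
\label{eq:Z}
Z=-\frac{1-\zeta(2y)}{fr^{m-1}\e^{-r^2/4}}\left(\int_r^\infty fs^{m-1}\e^{-s^2/4}ds\right)\pr_r,
\end{equation}
where the integral is taken along rays in $\R^m$. The divergence of $Z$ with respect to $f\rho$ is $1-\chi$, where $\chi$ is bounded and supported in $\Omega_1$. In particular $\int\chi f\rho=\int f\rho$. We have $\langle y\rangle|Z|+|\nabla Z|\leq C$. If $f=1$, then $Z$ and $\chi$ depend only on $y$, and $|Z|+|DZ|\leq C\langle y\rangle^{-1}$.

\begin{proof}[Proof of Proposition \ref{prop:nc} for embedded $\G$]
Lemma \ref{lem:tube} holds on a tube $\{|\xi|<\delta\}$ about $M$, with $\delta$ fixed. On the tube let $\bar\phi=(|\phi_M|+|\nabla^\perp\phi_M|)(p)$, and extend $\bar\phi$ and $\tau$ by zero. Let $D$ be a smooth nondecreasing function of $\dist(x,M)$, equal to $|\xi|^2$ for $|\xi|\leq\delta/2$ and constant outside the tube. We have $\bar\phi\leq C\langle x\rangle$, and by (\ref{eq:MW}) also $\bar\phi\leq C(|\kappa|+|b|^2)\langle x\rangle^p$ for some $p$. So Lemma \ref{lem:moment} gives $\int\bar\phi^2d\mu\leq C\Err$.

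Let $\vartheta(|\xi|)$ be a cutoff supported in the tube and equal to $1$ for $|\xi|\leq\delta/2$. By (\ref{eq:xi}), and because $D$ is bounded below where $\vartheta\neq1$,
\[\dv(\vartheta\xi)\geq\tfrac14\tau^2-C(D+\bar\phi^2).\]
Since $|\xi^T|\leq|\xi|\tau$, we also have
\[\dv(D\,x)\leq(n-\tfrac12|x|^2)D+C\sqrt D\,\tau|x|.\]
Inserting these fields in (\ref{eq:fv}) gives first $\int\tau^2d\mu\leq C\int D\,d\mu+C\Err$, and then the same bound for $\int\langle x\rangle^2D\,d\mu$. For large $R_1$, the part of $\int D\,d\mu$ outside $B_{R_1}$ may be absorbed. Thus
\begin{equation}
\label{eq:nc1}
\int(\tau^2+\langle x\rangle^2D)\,d\mu\leq C\left(\|h\|_{L^2(\Omega_{R_1})}^2+\Err\right).
\end{equation}
On the graph $D$ is comparable to $|h|^2$, so this bounds the first two terms of the proposition.

Now take $f=f(p,W,\nabla W)$ in (\ref{eq:Z}), and transfer $Z$ and $\chi$ to $M$ by the graph map. Then $\dv Z=1-\chi$ on $M$, and $\int_M\chi\rho=F(M)$. Since $\dv(\vartheta\tilde Z)$ is bounded, (\ref{eq:Ztilde}) gives everywhere
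\[\dv(\vartheta\tilde Z)=1-\vartheta\chi(p)+O(\tau^2+D+\bar\phi^2),\qquad|(\vartheta\tilde Z)^\perp|\leq C\tau.\]
On the compact support of $\vartheta\chi(p)$, the submanifold $\Sigma$ is a normal graph over $M$ on which $\vartheta=1$. Its Gaussian area element is $1-\langle\phi_M,\xi\rangle+O(\tau^2+|\xi|^2)$ times that of $M$. Hence (\ref{eq:fv}) gives
\[|F(\Sigma)-F(M)|\leq C\int(\tau^2+D+\bar\phi^2)\,d\mu+C\|\phi\|^2,\]
and (\ref{eq:nc1}) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nc} for Abresch-Langer curves]
Let $\Phi=O_{b_1}O_a\Phi_q$ and $\Sigma'=\Phi^{-1}(\Sigma)$. Write $\mu'$, $\mathbf{E}'$ and $h'$ for the Gaussian measure, total tilt and graph function of $\Sigma'$. On compact sets $\Phi\to\id$ smoothly, and $\Phi$ carries the graphs of $0$ and $h'$ to those of $W$ and $U$. So for fixed $R$ and large $\nu$,
\begin{equation}
\label{eq:hh}
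\|h'\|_{W^{1,2}(\Omega_R)}\leq C\|h\|_{W^{1,2}(\Omega_{R+1})},\qquad\|h\|_{L^2(\Omega_R)}\leq C\|h'\|_{L^2(\Omega_{R+1})},
\end{equation}
with $C$ independent of $R$.

We have $F(\Sigma)=\int\Lambda\,d\mu'$. Varying $\Sigma'$ along an admissible field $X$ therefore gives
\[\int(\Lambda\dv X+\hat X\Lambda)\,d\mu'=-\int\langle\phi,\Phi_*X\rangle\,d\mu.\]
As $\Lambda\to1$ uniformly, the bounds of Lemma \ref{lem:moment} for $\mu$ carry over to $\mu'$. By (\ref{eq:Lambda}),
\begin{align}
\label{eq:fv2}
\left|\int\dv X\,d\mu'\right|&\leq C\|\phi\|\,\|X^\perp\|_{L^2(\mu')}+o(1)\mathbf{E}'+C\Err,\\
\label{eq:FF}
|F(\Sigma)-F(\Sigma')|&\leq o(1)\mathbf{E}'+C\Err.
\end{align}
We apply (\ref{eq:fv2}) to four fields. Let $D,\mathring X,g,\mathfrak{e}$ be as in Lemma \ref{lem:cross}, and let $Z,\chi$ be given by (\ref{eq:Z}) with $f=1$.

Let $\vartheta(\x)$ be a cutoff which vanishes near $\G$ and equals $1$ outside a compact set. Since $\nabla D$ is orthogonal to $y$, we have $\langle(\nabla D)^T,y\rangle=-\langle\nabla D,y^\perp\rangle$. Hence
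\[\dv(D\,y)\leq(m-\tfrac12|y|^2)D+C\sqrt{DE}\,|y|,\qquad\dv(\vartheta\x)\leq CD-\tfrac12\vartheta|\x|^2.\]
These two fields give
\begin{equation}
\label{eq:poinc}
\int\langle x\rangle^2D\,d\mu'\leq C\left(\int D\,d\mu'+\mathbf{E}'+\Err\right).
\end{equation}

The third field is $X=\mathring X-gZ$, which has $|X^\perp|^2\leq C\mathfrak{e}$. We compute
\[\dv(gZ)=g(1-\chi)-g\,\pr_iZ_j\langle e_i^\perp,e_j^\perp\rangle-\langle(\nabla g)^\perp,Z^\perp\rangle,\]
so Lemma \ref{lem:cross} gives
\[\dv X\geq g\chi+\left(c-C\langle y\rangle^{-1}\right)\mathfrak{e}-CD.\]
The function $g\chi$ has compact support, integral zero on $\Gamma$, and zero normal derivative along $\Gamma$. Hence $|\int g\chi\,d\mu'|\leq C\|h'\|^2_{W^{1,2}(\Omega_1)}$. The coefficient of $\mathfrak{e}$ is at least $c/2$ for large $|y|$. For large $|\x|$ we have $\mathfrak{e}\leq CD$, and on the graph $\mathfrak{e}+D\leq C(|h'|^2+|\nabla h'|^2)$. Since $E\leq\mathfrak{e}$, (\ref{eq:fv2}) now gives, for some fixed $R'$,
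\[\int\mathfrak{e}\,d\mu'\leq C\left(\int D\,d\mu'+\|h'\|^2_{W^{1,2}(\Omega_{R'})}+\Err\right).\]
Combine this with (\ref{eq:poinc}), increase $R'$, and absorb the part of $\int D\,d\mu'$ outside $B_{R'}$. We obtain
\begin{equation}
\label{eq:nc2}
\int(\mathfrak{e}+\langle x\rangle^2D)\,d\mu'\leq C\left(\|h'\|^2_{W^{1,2}(\Omega_{R'})}+\Err\right).
\end{equation}

Take $R_1=R'+1$. Then (\ref{eq:hh}) and (\ref{eq:nc2}) bound the distance term, since $\Phi$ is uniformly bi-Lipschitz. On the graph $|\pr_yh'|^2\leq CE$. The Gaussian Poincar\'e inequality holds on balls of $\R^m$ with a uniform constant, so $\|h'\|^2_{L^2(\Omega_R)}\leq C(\|h'\|^2_{L^2(\Omega_1)}+\mathbf{E}')$. This bounds $\|h\|_{L^2(\Omega_R)}$.

The last field is $Z$, for which $\dv Z=1-\chi+O(E)$ and $|Z^\perp|^2\leq CE$. It gives $|F(\Sigma')-\int\chi\,d\mu'|\leq C(\mathbf{E}'+\Err)$. On $\{|y|\leq1\}$ the function $D$ is bounded below away from the graph, so
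\[\left|\int\chi\,d\mu'-F(\Gamma)\right|\leq C\left(\|h'\|^2_{W^{1,2}(\Omega_1)}+\int D\,d\mu'\right).\]
Together with (\ref{eq:FM}), (\ref{eq:FF}) and (\ref{eq:nc2}), this bounds $|F(\Sigma)-F(M)|$.
\end{proof}

\section{{\L}ojasiewicz inequalities via the tilt}
\label{sec:main}

\subsection{Proofs of the inequalities}
\label{sec:proofs}

\begin{proposition}
\label{prop:fit}
In the setting of Proposition \ref{prop:nc},
\[\|h\|^2_{W^{1,2}(\Omega_{R_1})}+|\kappa|^2\leq C(\|\phi\|^2+|b|^\gamma),\qquad|b|^2\leq C(\mathbf{E}+\|\phi\|^2).\]
\end{proposition}
\begin{proof}
Let $\eta=\|h\|_{W^{1,2}(\Omega_{R_1})}+|\kappa|$, and suppose that $\eta>0$ and $\|\phi\|^2+|b|^\gamma=o(\eta^2)$ along a subsequence. Since $\gamma\leq4$, we have $\M(U)-\M(W)=-\kappa+o(\eta)$ in $L^2_{\mathrm{loc}}$. By Proposition \ref{prop:nc} and (\ref{eq:cacc}), after passing to a subsequence, $\kappa/\eta\to\kappa_\infty\in\K$ and $h/\eta\to h_\infty$ weakly in $W^{1,2}_{\mathrm{loc}}$ and strongly in $L^2_{\mathrm{loc}}$. The limit solves $Lh_\infty=-\kappa_\infty$. It lies in $L^2(\Gamma)$, because the constant in Proposition \ref{prop:nc} does not depend on $R$.

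The range of $L$ is orthogonal to $\K$, so $\kappa_\infty=0$ and $h_\infty\in\K$. Then (\ref{eq:fit}) forces $h_\infty=0$. Now (\ref{eq:cacc}) gives $\eta=o(\eta)$, a contradiction. This proves the first estimate.

Since $\pr_yW=0$ when $b=0$, we have $\pr_yW=\pr_yb+o(|b|)$ on $\Omega_1$. The map $b\mapsto\pr_yb|_{\Omega_1}$ is injective on $\K'$. Hence
\[|b|^2\leq C\|\pr_yW\|^2_{L^2(\Omega_1)}\leq C(\mathbf{E}+\eta^2)\leq C(\mathbf{E}+\|\phi\|^2+|b|^\gamma),\]
and the last term may be absorbed.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:first}, \ref{thm:second} and \ref{thm:general}]
Round spheres and Abresch-Langer curves satisfy (P) by Proposition \ref{prop:jacobi}. So in all cases we may rotate as in Proposition \ref{prop:tilt}, which proves Theorem \ref{thm:general}(1).

Now let $\G$ be embedded or an Abresch-Langer curve. Since $\|\phi\|^2\leq\Psi\leq\|\phi\|$, Proposition \ref{prop:fit} gives $|b|^2\leq C\Psi$. It also gives $|\kappa|\leq C\|\phi\|$, because either $\gamma=4$ or $\kappa=0$. By Propositions \ref{prop:nc} and \ref{prop:fit},
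\begin{equation}
\label{eq:final}
\int\min\{\dist(x,M),1\}^2d\mu+|F(\Sigma)-F(M)|\leq C\left(\|\phi\|^2+\Psi^{\frac32}\right).
\end{equation}
With (\ref{eq:FM}) we conclude that $|F(\Sigma)-F(\G_a)|\leq C\|\phi\|^{3/2}$. In the embedded case $\|\M(W_a)\|_{L^2}\leq|\kappa|$, so (\ref{eq:simon}) yields Theorem \ref{thm:general}(2). For spheres and Abresch-Langer curves, $\G_a$ is a rotation of $\G$, which yields Theorem \ref{thm:second}.

Finally, each $x\in M$ lies within $C|b|\langle x\rangle^p$ of $\G_a\times\R^m$, for some fixed $p$. By (\ref{eq:final}) and Lemma \ref{lem:moment},
\[\int\min\{\dist(x,\G_a\times\R^m),1\}^2d\mu\leq C\left(\|\phi\|^2+\Psi^{\frac32}+|b|^2\right)\leq C\Psi.\]
Together with Proposition \ref{prop:tilt}, this proves Theorem \ref{thm:first}.
\end{proof}

\begin{remark}
\label{rmk:local}
Suppose that $\Sigma\cap B_R$ is a $C^2$-small graph, as in \cite{Z20,Z21}. Cut off the graph function between radii $R-2$ and $R-1$, and apply Theorem \ref{thm:first} to the resulting entire graph. This bounds the squared $L^2$ distance from $\Sigma\cap B_{R-3}$ to a cylinder, truncated as above, by
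\[C\left(\|\langle x\rangle^3\phi\|_{L^1(B_R)}+\|\phi\|^2_{L^2(B_R)}+\e^{-(R-3)^2/4}\right).\]
By H\"older's inequality, the first term is at most $C_a\|\phi\|^a_{L^1(B_R)}$ for all $a<1$, and at most $C_q\|\phi\|_{L^q(B_R)}$ for all $q>1$. These are the leading terms in \cite[Theorem 1.1]{Z21} and \cite[Theorem 1.3]{Z20} respectively.
\end{remark}

\subsection{Sharpness}

\begin{proposition}
\label{prop:sharp}
Suppose $\G$ satisfies (P). There are $c>0$ and compactly supported graphs $\Sigma_t$ over $\Gamma$, tending to $\Gamma$ in $C^2$ as $t\searrow0$, such that
\[\|\phi\|\leq Ct^2,\qquad F(\Sigma_t)-F(\Gamma)\geq ct^3,\qquad\int_{\Sigma_t}E\rho\geq ct^2,\]
where the tilt may be taken relative to any $m$-plane.
\end{proposition}
\begin{proof}
For a small $\alpha>0$, let $\Sigma_{t,s}$ be the image of $\Gamma$ under the time $s$ flow of $\zeta(t^\alpha x)Y$, and set $\Sigma_t=\Sigma_{t,t}$. On $\Gamma$, the field $J=Y^\perp=(|y|^2-2m)\x^\perp$ is a Jacobi field. So $|\phi|\leq Ct^2\langle x\rangle^p$ on $\Sigma_t$, for some $p$.

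For $s\leq t$ we have $e_i^\perp=-s\,\pr_iJ+O(t^2\langle x\rangle^p)$ on $\Sigma_{t,s}$. The fields $\pr_iJ=2y_i\x^\perp$ are linearly independent and orthogonal to all translation fields. This gives $\int_{\Sigma_t}|e^\perp|^2\rho\geq ct^2$ for every unit vector $e$. Finally, by Lemma \ref{lem:Y},
\[\frac{d}{ds}F(\Sigma_{t,s})=s^2\sum_i\int_\Gamma(|x|^2-2n)|\pr_iJ|^2\rho+O(t^3).\]
The sum is positive by Lemma \ref{lem:Q} and (P), and we integrate over $s\in[0,t]$.
\end{proof}

\subsection{Rigidity and uniqueness}

\begin{proof}[Proof of Corollary \ref{cor:app}]
For (1), Theorem \ref{thm:general}(1) gives $E\equiv0$, so $\Sigma$ splits off an $m$-plane. For $\epsilon_0$ small and $R_0$ large, the part of the cross-section in $B_{R_0}$ is closed. The remaining components form a properly immersed shrinker that misses $B_{R_0}$, which is empty by Lemma \ref{lem:moment}. The second assertion follows from Theorem \ref{thm:first}.

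For (2) we follow \cite{Si83}. Let $\Sigma_s$ be the rescaled flow, which has normal velocity $\phi$. Then $G(s)=F(\Sigma_s)-F(\Gamma)$ decreases to $0$, and $G'=-\|\phi\|^2$. Let $d(\Sigma,\Sigma')$ be the supremum of $|\int u\,d\mu-\int u\,d\mu'|$ over all $u$ with $\|u\|_{C^1(\R^N)}\leq1$. From $\frac{d}{ds}\int u\,d\mu=\int(\langle\nabla u,\phi\rangle-u|\phi|^2)\,d\mu$ we get
\[d(\Sigma_{s_1},\Sigma_{s_2})\leq C\int_{s_1}^{s_2}\|\phi\|\,ds+G(s_1).\]
There is $\delta>0$ such that, for large $s$, $d(\Sigma_s,\Gamma)\leq\delta$ implies that $\Sigma_s$ is an $(\epsilon_0,R_0)$-graph over $\Gamma$. Indeed, if $s_\nu\to\infty$ and $d(\Sigma_{s_\nu},\Gamma)\to0$, then the corresponding tangent flow is $\Gamma$ with multiplicity one, and the convergence is smooth by the local regularity theorem \cite{Br,Wh}.

At such times Theorem \ref{thm:general}(2) gives $G\leq C\|\phi\|^{1+\theta}$, which is trivial if $\|\phi\|>1$. Hence $\|\phi\|\leq-C(G^{\theta/(1+\theta)})'$, and so
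\[d(\Sigma_{s_1},\Sigma_{s_2})\leq CG(s_1)^{\frac{\theta}{1+\theta}}\]
as long as $d(\Sigma_s,\Gamma)\leq\delta$ on $[s_1,s_2]$. Take $s_1$ far along the sequence that converges to $\Gamma$. Then the last condition persists for all later times, and letting $s_1\to\infty$ shows that $\Sigma_s\to\Gamma$.
\end{proof}

\begin{remark}
The proof gives $G'\leq-cG^{2/(1+\theta)}$. Therefore $G(s)\leq Cs^{-\frac{1+\theta}{1-\theta}}$ and $d(\Sigma_s,\Gamma)\leq Cs^{-\frac{\theta}{1-\theta}}$. When $\theta=\frac12$ these rates are $s^{-3}$ and $s^{-1}$.
\end{remark}

\appendix

\section{The Angenent torus}
\label{sec:torus}

Let $\G\subset\R^3$ be an embedded shrinking torus of revolution. Parametrise its profile curve $(r,z)$ by arclength, where $r>0$ is the distance to the axis. The profile of Angenent's torus is convex (\cite{An}; see \cite[Section 2]{DN}), so it satisfies the following hypothesis.

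\begin{proposition}
If $r'$ has exactly two zeros, then $\G$ satisfies (P), in any codimension.
\end{proposition}
\begin{proof}
As $k=2$, only $Q_1(\psi)=\int(|x|^2-4)|\psi|^2\rho$ needs to be considered. In directions orthogonal to $\R^3$ we have $\mathring L=\mathcal{L}+\frac12$, so these contribute only translations to $\V_1$. In $\R^3$, both $\mathring L$ and $Q_1$ respect the decomposition into Fourier modes. Let $\sigma=r\e^{-|x|^2/4}$. On the mode of frequency $l$,
\[\mathring Lu=\sigma^{-1}(\sigma u')'+\left(|A|^2+\tfrac12-l^2r^{-2}\right)u.\]
The shrinker equation gives $(\log\sigma)''=|A|^2-\frac12-r^{-2}$. As in \cite{BK}, the substitution $w=\sigma u$ therefore turns $\mathring Lu=\frac12u$ into
\begin{equation}
\label{eq:ode}
\sigma(\sigma^{-1}w')'+\left(\tfrac12+\frac{1-l^2}{r^2}\right)w=0.
\end{equation}
The translations give the solutions $w=\sigma r'$ for $l=0$ and $w=\sigma z'$ for $l=1$.

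Suppose $l=0$. By periodic Sturm-Liouville theory, the eigenvalues in $\mathring Lu=\lambda u$ satisfy $\lambda_0>\lambda_1\geq\lambda_2>\lambda_3\geq\cdots$, and the eigenfunctions of $\lambda_{2i-1}$ and $\lambda_{2i}$ have $2i$ zeros. So $\frac12\in\{\lambda_1,\lambda_2\}$. The support function has eigenvalue $1$, and it vanishes somewhere because a torus is not star-shaped. Hence $\lambda_1=1$, and $\lambda_2=\frac12$ is simple.

Suppose $l=1$, and that (\ref{eq:ode}) has two independent periodic solutions. Then some nonzero periodic solution vanishes at a zero of $r'$, and it has at least two zeros per period. By Sturm comparison with the equation for $l=0$, there is a zero of $r'$ strictly between any two consecutive zeros of this solution. So $r'$ has at least three zeros, a contradiction. Thus the modes $l=0,1$ of $\V_1$ consist exactly of translations.

Finally let $l\geq2$, and normalise a periodic solution by $\int w^2\sigma^{-1}=\int u^2\sigma=1$. Multiplying (\ref{eq:ode}) by $w\sigma^{-1}$ and integrating gives $\int r^{-2}u^2\sigma\leq\frac16$. By Jensen's inequality, $\int|x|^2u^2\sigma\geq\int r^2u^2\sigma\geq6>4$. Hence $Q_1$ is positive definite on these modes.
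\end{proof}

\end{document}
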